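# THE '2D MAGNETIC HYDROGEN ATOM' BEYOND SPIN 1/2: EXACT QUANTUM DEFECTS, BOUNDS ON ALL SPIN-ONE LEVELS, AND A SUM RULE FOR ANY SPIN

Claude

*Autonomous unpublished manuscript*

We derive the spectrum of a spin-one atom bound to a thin, current carrying wire. The quantum defect at the series limit is found exactly for every angular momentum. We prove that the resulting closed formula gives every binding energy, including that of the ground state, to within 0.5%. For angular momentum $2\hbar$ and above, the error in the effective quantum number $N$ is below $1/(10N^4)$. We further obtain the exact sum of the threshold quantum defects for atoms of any spin. No adiabatic approximation is made.

## 1 Introduction

A current carrying wire can guide cold atoms through their magnetic dipole moment [1,2]. For spin 1/2, the transverse motion has an exactly hydrogenic spectrum. This was found in momentum space by Pron'ko and Stroganov [3] and later derived through supersymmetry [4]. For spin-one atoms, such as sodium with $F=1$, Hau et al. [1,4] found that the spectrum of this '2D magnetic hydrogen atom' is approximately hydrogenic.

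Berg-Sørensen et al. [5] gave numerical and approximate analytic results for spin one, and Burke, Greene, and Esry [6] performed multichannel calculations. Schmiedmayer and Scrinzi [7] proved that there are infinitely many bound states for any nonzero spin, and described their numerical levels by an approximate formula for the quantum defect. Exactly solvable models of higher spin have since been constructed, but they replace the dipole coupling by a different interaction [8].

Here we keep the dipole coupling. To our knowledge, neither its exact quantum defects nor error bounds valid for all levels have been given before. Section 2 states the results for spin one, Section 3 proves them, and Section 4 treats arbitrary spin. Our tools are the momentum space approach of [3], Wilson's polynomials [9], and the classical theory of difference equations [10].

## 2 The Spectrum of a Spin-One Atom

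An atom of mass $M$ and spin $\hbar\mathbf S$ near an infinitely thin wire has the transverse Hamiltonian $p^2/2M+(C/r)\,\mathbf S\cdot\mathbf e_\varphi$, where $C$ is proportional to the current. We admit states of finite kinetic energy. A fixed spin rotation about the wire turns the potential into $-(|C|/r)\,\mathbf S\cdot\mathbf e_r$. States of total angular momentum $J_z=\nu\hbar$ have the form $e^{i(\nu-S_z)\varphi}\psi(r)$, and by symmetry we may take $\nu\ge0$.

We write a bound state energy as $E=-E_0/N^2$, with $E_0=MC^2/2\hbar^2$. With $r$ in units of $N\hbar^2/M|C|$,

$$\left[-\frac{d^2}{dr^2}-\frac1r\frac d{dr}+\frac{(\nu-S_z)^2}{r^2}+1\right]\psi=\frac{2N}{r}S_x\psi .\tag{1}$$

For spin one and $\nu=0$ the problem reduces to that of spin 1/2, and $N=1,2,\dots$. For each $\nu\ge1$ we shall show that the levels form a single nondegenerate series, $n=0,1,2,\dots$, with

$$\boxed{\,N=N_*-\varepsilon,\qquad N_*=n+\frac{3\nu+1-\sqrt{\nu^2+1}}{2}\,}\tag{2}$$

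For every $n$, the remainder obeys

$$|\varepsilon|<\frac1{10N^4}\quad(\nu\ge2),\qquad -\frac1{10N^4}<\varepsilon<\frac1{25(2N^2-1)}\quad(\nu=1).\tag{3}$$

The quantum defect in Eq. (2) is therefore exact at the series limit. For fixed $\nu\ge3$ we also find the leading correction,

$$\varepsilon=\frac{\nu^2}{32(\nu^2-3)\sqrt{\nu^2+1}}\,\frac1{N^4}+O(N^{-6}).\tag{4}$$

For these series the fourth power in Eq. (3) cannot be improved. The usual Ritz term, of order $1/N^2$, is absent for all $\nu\ge2$.

## 3 Derivation of the Spectrum

Throughout this section we use

$$h=\frac\nu2,\qquad a=\frac{\nu+1}2,\qquad B=\frac{\sqrt{\nu^2+1}}2 ,$$

so that $a^2-B^2=B^2-(a-1)^2=h$.

### *3.1 Spin One as the Mean of Two Spin 1/2 Problems*

Let $D_l$ be the operator on the left of Eq. (1) for orbital angular momentum $l$, and define the bounded operator $T_l=2D_{l+1}^{-1/2}r^{-1}D_l^{-1/2}$. We eliminate the components with $l=\nu\pm1$. The numbers $1/N^2$ are then precisely the positive eigenvalues of

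$$K=\tfrac12(K_++K_-),\qquad K_+=T_\nu^\dagger T_\nu,\qquad K_-=T_{\nu-1}T_{\nu-1}^\dagger .\tag{5}$$

For $\nu=0$ we have instead $K=K_+$.

A Hankel transform turns $D_l$ into $1+p^2$. The integral $\int_0^\infty J_{l+1}(pr)J_l(p'r)\,dr$ equals $p'^{\,l}/p^{l+1}$ for $p'<p$ and vanishes for $p'>p$. We set $x=1/(1+p^2)$ and write functions of $p$ as $\sqrt2\,x f(x)$. This is a unitary map onto $L^2(0,1)$, and

$$(T_lf)(x)=x^{l/2}(1-x)^{-(l+1)/2}\int_x^1 y^{-(l+1)/2}(1-y)^{l/2}f(y)\,dy .$$

If $P$ is a polynomial of degree $j$, then $T_l$ maps $x^{(l+1)/2}(1-x)^{l/2}P$ to $x^{l/2}(1-x)^{(l+1)/2}\tilde P$. The polynomial $\tilde P$ has the same degree, with the leading coefficient divided by $j+l+1$. The adjoint does the same in the reverse direction. Since $K_\pm$ are self-adjoint, their eigenfunctions are weighted Jacobi polynomials, with eigenvalues $(j+\nu+1)^{-2}$ and $(j+\nu)^{-2}$ respectively. This is the known spin 1/2 spectrum, and it settles the case $\nu=0$.

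For $\nu\ge1$, let $e_m$, with $m\ge\nu$, be the normalized eigenfunction of $K_-$ with eigenvalue $m^{-2}$. We take it to be a positive multiple of

$$x^{a-1}(1-x)^hP_m(x),\qquad P_m(x)={}_2F_1(\nu-m,\nu+m;\nu;x).$$

By the Jacobi norm formula, the square of this multiple is proportional to $w_m$, where

$$w_m=\binom{m+\nu-1}{2\nu-1},\qquad V_m=\sum_{j\le m}w_j=\binom{m+\nu}{2\nu}.$$

Put $\gamma_m=m^{-2}-(m+1)^{-2}$. Then $K_-=\sum\gamma_m\Pi_m$, where $\Pi_m$ projects on the span of $e_\nu,\dots,e_m$. The same formula gives $K_+$ if each span is restricted to polynomials that vanish at $x=0$. This restriction removes the single unit vector $v_m=V_m^{-1/2}\sum_{j\le m}\sqrt{w_j}\,e_j$. Hence

$$K_\tau\equiv(1-\tau)K_-+\tau K_+=K_--\tau\sum_m\gamma_m|v_m\rangle\langle v_m| .\tag{6}$$

The physical value is $\tau=1/2$. We allow $0<\tau\le1/2$ for a continuity argument in Section 3.5.

The $v_m$ span a dense set, so $K_+<K_\tau<K_-$ strictly. By the min-max principle, level number $n$ satisfies

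$$m_0<N<m_0+1,\qquad m_0=n+\nu .\tag{7}$$

This counts all the levels. Each $N$ is continuous in $\tau$ and tends to $m_0$ as $\tau\to0$.

### *3.2 A Three-Term Recursion*

We write the eigenvector as $\sum\sqrt{w_m}f_me_m$, with real $f_m$, and let $\bar f_m=V_m^{-1}\sum_{j\le m}w_jf_j$. The eigenvalue equation is

$$R_m\equiv(m^{-2}-N^{-2})f_m=\tau\sum_{j\ge m}\gamma_j\bar f_j .\tag{8}$$

We insert $R_m-R_{m+1}=\tau\gamma_m\bar f_m$ in the identity $(m+\nu)\bar f_m-(m-\nu)\bar f_{m-1}=2\nu f_m$ and obtain

$$m^2(LR)_m=\nu\tau f_m ,\tag{9}$$

where

$$(LR)_m=b(m)(R_m-R_{m+1})+b(-m)(R_m-R_{m-1}),\qquad b(m)=\frac{(m+\nu)(m+1)^2}{2(2m+1)} .$$

Both coefficients are positive, except that $b(-\nu)=0$. The operator $L$ is symmetric with respect to the weight $\omega_m=m^2w_m$.

*The sequence $R_m$ does not change sign, even for an excited state.* If $f_\nu=0$ the whole vector vanishes, so we take $f_\nu=1$. Suppose that $0<\bar f_m\le f_m$ and $m<m_0$. Then

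$$R_{m+1}=R_m-\tau\gamma_m\bar f_m>\big[(m+1)^{-2}-N^{-2}\big]f_m ,$$

so $f_{m+1}>f_m$ and $0<\bar f_{m+1}\le f_{m+1}$. By induction, $R_m>0$ for $m\le m_0$.

For $m>m_0$, Eq. (9) gives $LR$ and $R$ opposite signs. Thus $R$ has neither a negative minimum nor a positive maximum there. Since $R_m\to0$, it is nonnegative and nonincreasing for $m\ge m_0$.

It follows that $f_m\le0\le\bar f_m$ for $m>m_0$, so that $V_m\bar f_m$ is bounded. Equation (8) then gives

$$R_m-R_{m+1}=O(m^{-2\nu-3}),\qquad R_m=O(m^{-2\nu-2}),\qquad w_mf_m=O(m^{-3}).\tag{10}$$

### *3.3 Transformation with Wilson Polynomials*

The Wilson polynomials with parameters $(a,a,a,a-1)$ are

$$W_m(s)={}_4F_3(\nu-m,\ \nu+m,\ a+s,\ a-s;\ \nu,\ \nu+1,\ \nu+1;\ 1).$$

Their standard recursion and difference equation [9] read

$$LW(s)=(a^2-s^2)W(s),\tag{11}$$

$$(m^2-\nu^2)W_m(s)=\sum_\pm A(\pm s)\,[W_m(s\pm1)-W_m(s)],\tag{12}$$

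with $A(s)=(s+a)^3(s+a-1)/[2s(2s+1)]$. They are even, and by orthogonality all their zeros lie on the imaginary axis (for $\nu=1$, as a limit of positive parameters). Since $W_m(a)=1$, they are positive and nondecreasing for $s>0$.

We define

$$\phi(s)=\sum_m w_mf_mW_m(s),\qquad g(s)=\prod_{j=1}^{\nu}(s-a+j)^2,\qquad Y=g\phi ,$$

and establish three properties of $Y$.

*Growth.* Consider

$$\rho_s(x)=\frac{\Gamma(2a)\,(1-x)^\nu}{\Gamma(a+s)\Gamma(a-s)\,x}\;{}_2F_1\!\left(a+s,a-s;2a;1-\frac1x\right).$$

Pfaff's transformation and termwise integration show that its $j$th moment on $(0,1)$ is $(a+s)_j(a-s)_j/(2a)_j^2$ for $|\mathrm{Re}\,s|<a$. Therefore

$$W_m(s)=1+\int_0^1[P_m(x)-1]\,\rho_s(x)\,dx .\tag{13}$$

The hypergeometric function in $\rho_s$ is a Jacobi function. Its modulus is at most a constant times $(1+|\ln x|)\,x^{a-|\mathrm{Re}\,s|}$, uniformly in $s$ [11]. The $P_m$ are uniformly bounded on $[0,\frac12]$ and are $O(m)$ on $[0,1]$ [12]. With Markov's inequality on $[0,\frac12]$, this gives $|P_m(x)-1|\le\text{const}\,(m^2x)^\theta$ on $[0,1]$ for any $\frac12\le\theta<1$.

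Equation (13) thus extends to $|\mathrm{Re}\,s|<a+\theta$. By Stirling's formula, $W_m=O(m^{2\theta}e^{\pi|\mathrm{Im}\,s|})$ on closed substrips. By Eq. (10), $\phi$ is analytic for $|\mathrm{Re}\,s|<a+1$, and

$$|Y(s)|\le\text{const}\,(1+|s|)^{2\nu}e^{\pi|\mathrm{Im}\,s|}\qquad(|\mathrm{Re}\,s|\le1).\tag{14}$$

The function $Y$ is even, and it is real on both axes.

*Positivity.* Let $0<s<a$. Summing Eq. (11) gives

$$\omega_jb(j)(W_j-W_{j+1})=(a^2-s^2)\sum_{m\le j}\omega_mW_m .$$

So $W_j$ decreases with $j$. Since $\omega_jb(j)$ is of order $j^{2\nu+3}$ and $\sum_{m\le j}\omega_m$ is of order $j^{2\nu+2}$, we have $W_{j+1}\le(1-c/j)W_j$ for some $0<c<1$. Hence $W_j=O(j^{-c})$, and the same identity gives $W_j-W_{j+1}=O(j^{-1-c})$.

We multiply Eq. (9) by $w_mW_m$ and sum by parts. The boundary term vanishes by these estimates and Eq. (10), leaving

$$\nu\tau\,\phi(s)=(a^2-s^2)\Phi(s),\qquad \Phi(s)=\sum_m\omega_mR_mW_m(s).\tag{15}$$

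Because $R_m\ge0$, the function $\Phi$ is positive and nondecreasing in $|s|$. Consequently

$$0\le Y(s-1)\le\frac{(a-s)(a-s+1)}{(a+s)(a+s-1)}\,Y(s)\le Y(s)\qquad(\tfrac12\le s<a).\tag{16}$$

*Difference equation.* Let

$$k(u)=u-\frac{h^2}{u},\qquad Q(s)=k(s-\tfrac12)\,[Y(s)-Y(s-1)],\qquad \Delta Y=Q(s+1)-Q(s).$$

We have the identities

$$\frac{g(s+1)}{g(s)}=\frac{(s+a)^2}{(s+1-a)^2},\qquad A(s)+A(-s)-\nu^2=\frac{[s^2-(a-1)^2](s^2-B^2)}{2(s^2-\frac14)} .$$

They turn Eq. (12) into $\Delta(gW_m)=4m^2s\,gW_m/[s^2-(a-1)^2]$. From the definition of $R_m$ we also have $\sum m^2w_mf_mW_m=N^2(\phi-\Phi)$ for $0<s<a$. Together with Eq. (15), this gives

$$\Delta Y=q(s)Y,\qquad q(s)=4N^2s\left[\frac{\tau}{s^2-a^2}+\frac{1-\tau}{s^2-(a-1)^2}\right].\tag{17}$$

Equation (17) continues $Y$ to the right half plane, with at most simple poles at $a+1,a+2,\dots$.

### *3.4 An Exact Quantization Condition*

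We define

$$\sigma=a+m_0-N ,\qquad a-1<\sigma<a .$$

Since $N_*=m_0+a-B$, the remainder in Eq. (2) is $\varepsilon=\sigma-B$. A general solution of Eq. (17) grows like $s^{2N}$. We shall show that, for a bound state,

$$Y(\sigma+j)\to0\qquad\text{as the integer } j\to\infty .\tag{18}$$

We first construct a decaying solution. For large $s$, $q=4N^2/s+O(s^{-2})$ and $1/k=1/s+O(s^{-2})$. In terms of the vector $z=s^{2N}(2NY+Q,\ 2NY-Q)/4N$, Eq. (17) becomes

$$z(s)=[G_1(s)+\mathcal E(s)]\,z(s+1),\qquad G_j(s)=\mathrm{diag}\big((s/(s+j))^{4N},\,1\big),$$

with $\mathcal E=O(s^{-2})$. Consider the region $\{\mathrm{Re}\,s>s_1\}\cup\{\mathrm{Re}\,s>-2,\ |\mathrm{Im}\,s|>s_1\}$. There the $G_j$ are uniformly bounded and $\sum_j|s+j|^{-2}=O(1/|s|)$. For large $s_1$, the equation

$$z(s)=(0,1)+\sum_{j\ge0}G_j(s)\,\mathcal E(s+j)\,z(s+j+1)$$

is therefore solved by a convergent iteration. This yields an analytic solution $Z(s)=s^{-2N}[1+O(1/s)]$ of Eq. (17), real on the real axis.

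The discrete Wronskian

$$\Omega(s)=k(s+\tfrac12)\,[Y(s+1)Z(s)-Y(s)Z(s+1)]$$

has period one, and so extends to the whole plane. It has at most one simple pole per period, at $s=a$. By Eq. (14) it grows more slowly than $e^{2\pi|\mathrm{Im}\,s|}$. Liouville's theorem in the variable $e^{2\pi is}$ then gives

$$\Omega(s)=c_1+c_2\cot\pi(s-a),$$

with real $c_1$ and $c_2$.

The ratio of these constants is fixed by the reality of $Y(it)$. Let $u=Y/Z$. As $t\to\infty$,

$$\delta(t)\equiv u(it+\tfrac12)-u(it-\tfrac12)=\frac{\Omega(it-\frac12)}{k(it)Z(it-\frac12)Z(it+\frac12)}=(c_1-ic_2)(it)^{4N-1}+O(t^{4N-2}).$$

We integrate $\pi^2u(s)/\sin^2\pi(s-it)$ around the half strip $|\mathrm{Re}\,s|\le\frac12$, $\mathrm{Im}\,s\ge t_0$, with $t_0$ large and fixed. By Eq. (14) there is no contribution from infinity, and

$$u'(it)=\frac\pi2\int_{t_0}^\infty\frac{\delta(t')\,dt'}{\cosh^2\pi(t'-t)}+O(e^{-2\pi t})=(c_1-ic_2)(it)^{4N-1}+O(t^{4N-2}).$$

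Integrating in $t$ and multiplying by $Z$, we find

$$Y(it)=(c_1-ic_2)\,e^{i\pi N}\,\frac{t^{2N}}{4N}+O(t^{2N-1}).$$

Since this is real, $c_1\sin\pi N=c_2\cos\pi N$, which says that $\Omega(\sigma)=0$. Thus $Y$ is a multiple of $Z$ on the points $\sigma+j$ with $j$ large, and Eq. (18) follows.

### *3.5 Bounds on All Levels*

Assume for now that $\sigma>\frac12$. We introduce

$$d=\sigma^2-B^2,\qquad r_\pm=\frac{Y(\sigma\pm1)}{Y(\sigma)},\qquad k_\pm=\pm k(\sigma\pm\tfrac12)=1\pm\frac{d}{\sigma\pm\frac12}>0 .$$

On the points to the right of $\sigma$, both $k$ and $q$ are positive. By Eq. (18) and the maximum principle used in Section 3.2, $Y(\sigma+j)$ is positive and nonincreasing in $j\ge0$. Equation (17) at $s=\sigma+1$ then gives

$$r_+=\frac{k_+}{k_++q(\sigma+1)+\eta_+},\qquad \eta_+=-\frac{Q(\sigma+2)}{Y(\sigma+1)}\in[0,\,k(\sigma+\tfrac32)].\tag{19}$$

To the left, Eq. (16) shows that $0\le r_-\le1$ and that $Q\le0$ on $(\frac12,a)$. Since $Q(1-s)=Q(s)$, we have $Q\le0$ on all of $(0,a)$. If $\sigma>1$, then $q(\sigma-1)<0$, and Eq. (17) at $s=\sigma-1$ gives

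$$r_-=\frac{k_-}{k_-+|q(\sigma-1)|+\eta_-},\qquad \eta_-=-\frac{Q(\sigma-1)}{Y(\sigma-1)}\ge0 .\tag{20}$$

If $\sigma>\frac32$, we also have $\eta_-\le|k(\sigma-\frac32)|$.

At $s=\sigma$, Eq. (17) reads $k_+(1-r_+)-k_-(1-r_-)=-q(\sigma)$. The right side is at most $4N^2\sigma d/(h^2-d^2)$. Hence

$$r_--r_+\le d\,\mathcal D,\qquad\text{with equality for }\tau=\tfrac12,\tag{21}$$

where

$$\mathcal D=\frac{4N^2\sigma}{h^2-d^2}-\frac{1-r_+}{\sigma+\frac12}-\frac{1-r_-}{\sigma-\frac12}\ \ge\ \frac{2\sigma}{h^2}\left[2N^2-\frac{h^2}{\sigma^2-\frac14}\right].$$

Partial fractions show that $q(s)$ decreases between its poles. For $\tau=1/2$, direct substitution gives

$$q(B\pm1)=\pm\frac{N^2}{c_\pm},\qquad c_\pm=\frac38\mp\frac1{16(B\pm1)} .\tag{22}$$

For any $\tau$ we have $q(B+1)\ge4N^2(B+1)/(2B+1+h)\ge4N^2/3$.

*Negative $\varepsilon$.* Suppose that $-\frac1{20}\le\varepsilon\le0$. Then $\sigma>\frac12$, $k_+\le1$, and $N^2\ge N_*^2>1.67$. Furthermore,

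$$\sigma^2-\tfrac14\ge h^2-\frac B{10}\ge\frac{h^2}{1.4},\qquad \sigma(\sigma+B)\ge2B^2-0.15B\ge1.98\,h^2 .$$

Equations (19) and (21) give

$$3.96\,(2N^2-1.4)\,|\varepsilon|\le r_+\le\frac1{1+q(B+1)} .\tag{23}$$

At $\varepsilon=-\frac1{20}$ the left side exceeds 0.38, while the right side is below 0.32 for every $\tau$. This value of $\varepsilon$ is therefore never attained. As $\varepsilon\to a-B>0$ for $\tau\to0$, continuity gives $\varepsilon>-\frac1{20}$ for all $\tau$. This also justifies the assumption $\sigma>\frac12$.

From now on $\tau=1/2$. The right side of Eq. (23) is then below $3/(8N^2)$, and $2N^2-1.4\ge1.16N^2$. We obtain $\varepsilon>-1/(10N^4)$ for all $\nu\ge1$.

*Positive $\varepsilon$.* Here $d\ge2B\varepsilon$ and $k_-\le1$. Equation (21) gives

$$\varepsilon\le\frac{\nu^2}{\nu^2+1}\,\frac{r_-}{4(2N^2-1)} .$$

For $\nu=1$, Eq. (16) gives $r_-\le(1-B)(2-B)/[B(1+B)]<0.32$, which yields the upper bound in Eq. (3).

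For $\nu\ge2$ we have $\sigma>B>1$, so Eqs. (20) and (22) give $r_-\le c_-/(N^2+\frac38)$. Moreover, $\nu^2c_-/(\nu^2+1)<0.73$, and $(2N^2-1)(N^2+\frac38)>1.9N^4$ because $N>2$. Hence $\varepsilon<1/(10N^4)$, and Eq. (3) is proved.

*The leading correction.* For fixed $\nu\ge3$ we have $B>\frac32$, so both $\eta_\pm$ stay bounded as $N\to\infty$. Then $r_\pm=c_\pm/N^2+O(N^{-4})$, and Eq. (21) gives

$$\varepsilon=\frac{h^2(c_--c_+)}{8B^2N^4}+O(N^{-6}),$$

which is Eq. (4).

*Accuracy of the energies.* For every level with $\nu\ge1$ other than $(\nu,n)=(1,0)$, Eqs. (3) and (7) give $N>2.28$. It follows that $|\varepsilon|<0.0043$, and the relative error in energy is below 0.4%.

For the remaining level, the variational principle gives $N^{-2}\ge\langle e_1|K|e_1\rangle=3-2\zeta(3)>0.5958$. For an upper bound we subtract the excited levels from $\mathrm{Tr}\,K=\pi^2/6-\frac12$, using Eq. (3):

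$$N^{-2}\le\frac{\pi^2}6-\frac12-\sum_{n\ge1}\left(N_*^{-2}-\tfrac15N_*^{-7}\right)<0.6011 .$$

The closed formula gives $(2-1/\sqrt2)^{-2}=0.5982\ldots$. Thus $-E_0/N_*^2$ is within 0.5% of every level.

## 4 A Sum Rule for Arbitrary Spin

For spin $S$ there is one attractive channel for each positive eigenvalue $\kappa$ of $S_x$. Let $n_+$ be the number of these channels. Their threshold quantum defects are defined by the zero energy equation [13]. In suitable units it reads

$$\left[\vartheta^2-(\nu-S_z)^2+rS_x\right]\psi=0,\qquad\vartheta=r\frac d{dr}.\tag{24}$$

The regular solutions $U_m$, $m=-S,\dots,S$, may be taken real. They start as $r^{|\nu-m|}$ times the eigenvector of $S_z$ with eigenvalue $m$.

Let $|\kappa\rangle$ be real, normalized eigenvectors of $S_x$. Substitution of series at infinity gives formal solutions with leading terms $(|\kappa|r)^{-1/4}e^{\pm2i\sqrt{\kappa r}}|\kappa\rangle$ for $\kappa\ne0$. Here $\sqrt\kappa=i\sqrt{|\kappa|}$ for $\kappa<0$. For integer $S$ there are two more, $r^{\mp\beta}|0\rangle$. Projection of Eq. (24) on $|0\rangle$ fixes

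$$\beta^2=\langle0|(\nu-S_z)^2|0\rangle=\nu^2+\tfrac12S(S+1).$$

For half-integer $S$ we set $\beta=0$.

In the variable $\sqrt r$, infinity is a singular point of rank one. A formal fundamental system is then asymptotic to a true one in any sector of opening less than $\pi$ [14]. We thus have solutions $X_\kappa$ with the above behavior, taken with the upper signs, throughout $0\le\arg r\le\pi$.

The Wronskian matrix $F=U^T\vartheta X-(\vartheta U)^TX$ is constant. It is also invertible. Otherwise a nonzero combination $\psi$ of the $X_\kappa$ would be regular, and it would decay along $r=i\rho$. Multiplying Eq. (24) by $\psi^\dagger d\rho/\rho$, integrating, and taking the real part would give $\vartheta\psi=0$, and hence $\psi=0$.

The threshold scattering matrix $\mathcal S$ is defined on the positive axis by requiring that, for each $\kappa>0$,

$$X_\kappa^*-\sum_{\kappa'>0}X_{\kappa'}\mathcal S_{\kappa'\kappa}+(\text{decaying solutions})$$

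be regular. It is unitary by flux conservation. For $\kappa\le0$, $X_\kappa^*$ differs from $X_\kappa$ only by faster decaying solutions. Taking Wronskians with $U$ therefore gives

$$\det\mathcal S=\frac{(\det F)^*}{\det F}.\tag{25}$$

A pure Coulomb channel with angular momentum $\ell$ has the regular solution $J_{2\ell}(2\sqrt{\kappa r})$. Its scattering matrix is $ie^{-2\pi i\ell}$, and its levels are $-E_0\kappa^2/(n+\ell+\frac12)^2$. We accordingly write the eigenvalues of $\mathcal S$ as $ie^{-2\pi i\ell_\alpha}$. The $\ell_\alpha$, taken modulo one, specify the eigenchannel quantum defects.

To find the phase of $\det F$, we use the symmetry

$$(\mathcal T\psi)(r)=\mathcal P\,[\psi(e^{i\pi}r^*)]^*,\qquad \mathcal P=(-1)^{S-S_z}.$$

Since $\mathcal P$ reverses $S_x$, the map $\mathcal T$ takes solutions to solutions and conjugates their Wronskians. Its action on our two sets of solutions is read off from the leading terms.

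At the origin, $\mathcal T$ multiplies $U_m$ by $(-1)^{S-m}e^{-i\pi|\nu-m|}$, up to solutions that vanish faster. Its determinant on the $U_m$ is therefore $\det\mathcal P\;e^{-i\pi\sum_m|\nu-m|}$.

At infinity we compare solutions along $r=i\rho$. There $\mathcal T$ exchanges $X_\kappa$ and $X_{-\kappa}$ in the same way as $\mathcal P$ exchanges the spin vectors, up to solutions with larger $|\kappa|$, which decay faster. It supplies an extra factor $e^{i\pi/4}$ for each $\kappa\ne0$ and a factor $e^{i\pi\beta}$ for $\kappa=0$. Its determinant on the $X_\kappa$ is therefore $\det\mathcal P\;i^{n_+}e^{i\pi\beta}$.

The ratio in Eq. (25) is the product of these two determinants. We conclude that, modulo one,

$$\sum_{\alpha=1}^{n_+}\ell_\alpha\equiv\frac12\sum_{m=-S}^{S}|\nu-m|-\begin{cases}\frac12\sqrt{\nu^2+\frac12S(S+1)}&\text{for integer }S,\\[2pt]0&\text{for half-integer }S.\end{cases}\tag{26}$$

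For $S=\frac12$ this is the hydrogenic value $\ell=\nu$. For $S=1$ and $\nu\ge1$ it gives $\ell=(3\nu-\sqrt{\nu^2+1})/2$, which confirms the defect in Eq. (2) by an independent route.

## 5 CONCLUSION

We have replaced the approximate description of the spin-one '2D magnetic hydrogen atom' by a closed formula, with an exact limiting quantum defect and proven error bounds for all levels. The effective angular momentum is $\nu-1/(4\nu)+\dots$. The adiabatic potential, including its diagonal $1/r^2$ correction, instead gives $\sqrt{\nu^2+1/2}=\nu+1/(4\nu)+\dots$, a shift of the wrong sign. A qualitative failure of the adiabatic approximation was seen numerically in [7].

For higher spin, Eq. (26) fixes the sum of the threshold defects, though not their individual values. It also identifies the origin of the square root in Eq. (2): it comes from the spin state with zero projection on the magnetic field, which exists only for integer spin. All results refer to an infinitely thin wire and a linear Zeeman effect.

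**REFERENCES**

1. L. V. Hau, B. D. Busch, C. Liu, M. M. Burns, and J. A. Golovchenko, arXiv:cond-mat/9804277.
2. R. Folman, P. Krüger, J. Schmiedmayer, J. Denschlag, and C. Henkel, *Adv. At. Mol. Opt. Phys.* **48**, 263 (2002).
3. G. P. Pron'ko and Yu. G. Stroganov, *Sov. Phys. JETP* **45**, 1075 (1977).
4. A. I. Voronin, *Phys. Rev. A* **43**, 29 (1991); L. V. Hau, J. A. Golovchenko, and M. M. Burns, *Phys. Rev. Lett.* **74**, 3138 (1995).
5. K. Berg-Sørensen, M. M. Burns, J. A. Golovchenko, and L. V. Hau, *Phys. Rev. A* **53**, 1653 (1996).
6. J. P. Burke, Jr., C. H. Greene, and B. D. Esry, *Phys. Rev. A* **54**, 3225 (1996).
7. J. Schmiedmayer and A. Scrinzi, *Phys. Rev. A* **54**, R2525 (1996); *Quantum Semiclass. Opt.* **8**, 693 (1996).
8. G. P. Pronko, arXiv:0706.0310; A. G. Nikitin, *J. Phys. A* **45**, 225205 (2012).
9. J. A. Wilson, *SIAM J. Math. Anal.* **11**, 690 (1980); R. Koekoek, P. A. Lesky, and R. F. Swarttouw, *Hypergeometric Orthogonal Polynomials and Their q-Analogues* (Springer, 2010), Sec. 9.1.
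10. G. D. Birkhoff, *Trans. Amer. Math. Soc.* **12**, 243 (1911).
11. T. H. Koornwinder, "Jacobi functions and analysis on noncompact semisimple Lie groups," in *Special Functions: Group Theoretical Aspects and Applications* (Reidel, 1984), Sec. 6.
12. G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, 1975), Sec. 7.32.
13. M. J. Seaton, *Rep. Prog. Phys.* **46**, 167 (1983).
14. W. Wasow, *Asymptotic Expansions for Ordinary Differential Equations* (Wiley, 1965); W. Balser, W. B. Jurkat, and D. A. Lutz, *Funkcial. Ekvac.* **22**, 257 (1979).
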